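\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\SL{\mathrm{SL}}
\newcommand\PGL{\mathrm{PGL}}
\newcommand\cR{\mathcal{R}}
\newcommand\eps{\varepsilon}
\newcommand\br[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Fillings of the Whitehead link]{Character varieties for $\SL(3,\C)$: the Whitehead link and its hyperbolic fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the components of the variety of irreducible $\SL(3,\C)$-characters of every hyperbolic manifold obtained by filling one cusp of the Whitehead link complement. This variety is connected, all its components are surfaces, and their number is given by a closed formula. The family contains the figure eight knot and all other hyperbolic twist knots. The link itself has exactly two such components.
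\end{abstract}

\maketitle

\section*{Introduction}

The $\SL(3,\C)$-character variety is well understood for very few hyperbolic $3$-manifolds. For the figure eight knot, Falbel, Guilloux, Koseleff, Rouillier and Thistlethwaite \cite{FGKRT} proved that the deformation variety of the standard triangulation is connected and consists of three smooth irreducible surfaces. Heusener, Mu\~noz and Porti \cite{HMP} then computed the whole character variety, in which exactly three components contain irreducible characters. Both proofs use computer algebra. Torus knots are treated in \cite{MP}. For the Whitehead link, Guilloux and Will \cite{GW} found a component of dimension four made of representations of $\Z/3*\Z/3$, and Acosta \cite{Ac} used these representations to uniformize Dehn surgeries on the link. Chen \cite{Ch} gave a method that turns the relations of a two-generator group into trace equations, and applied it to the character varieties of double twist links. We do not know of an earlier count of the irreducible components for an infinite family of hyperbolic manifolds.

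Let $W_{p/q}$ be the manifold obtained by filling one cusp of the Whitehead link complement. With our conventions it is hyperbolic when $p/q\notin\{0,1,2,3,4,\infty\}$, and $W_{-1}$ is the figure eight knot complement. Our main result, Theorem \ref{main}, covers every hyperbolic slope. It says that the variety of irreducible characters of $W_{p/q}$ is connected, has pure dimension two, and has exactly
\[
\Big\lceil \frac{(N-1)(N-2)}{6}\Big\rceil+\gcd(3,p)+\nu(p/q)
\]
irreducible components. Here $N=|3q-p|$, and $\nu(p/q)=1$ except at the five slopes $-3$, $3/2$, $9/2$, $5$, $6$. The three components of the figure eight knot are the case $1+1+1$. Theorem \ref{link} shows that the Whitehead link has only one component of irreducible characters besides that of Guilloux and Will. The proofs use no computer. We do not study the smoothness of the components, which \cite{FGKRT,HMP} settle for the figure eight knot.

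Section \ref{s:spaces} collects general facts, and Section \ref{s:link} puts the relation of the groups in the form $aca=ba^2b$, with $b$ and $c$ peripheral. In Section \ref{s:main} we solve this equation for $a$ and prove the theorems. The key point is that $a$ is generically the sum of a polynomial in $b$ and a matrix of rank one. This reduces the equation to an eigenvector problem for a $2\times2$ matrix. Section \ref{s:ex} gives examples.

\section{Representation spaces}\label{s:spaces}

\subsection{Irreducible characters}

For a compact manifold $M$, we write $X(M)$ for the set of characters of \emph{irreducible} representations $\pi_1(M)\to\SL(3,\C)$. It is Zariski open in the character variety, so its components correspond to the components of the character variety that contain an irreducible character.

We will use the following theorem of Lawton \cite{La}. For $a,b\in\SL(3,\C)$, the eight traces of $a^{\pm1}$, $b^{\pm1}$, $(ab)^{\pm1}$, $(a^{-1}b)^{\pm1}$ can be prescribed arbitrarily, and they leave at most two possibilities for the character of the pair.

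Scalars are identified with scalar matrices, and $\omega=e^{2\pi i/3}$. A matrix is \emph{regular} if its eigenspaces are lines. Two non-regular $3\times3$ matrices have a common eigenvector. A matrix of $\SL(3,\C)$ whose cube is a scalar $\lambda\ne1$ is not regular, since the three cube roots of $\lambda$ have product $\lambda$.

\subsection{A lower bound for the dimension}

An abelian subgroup of $\SL(3,\C)$ is \emph{regular} if its centralizer has dimension $2$. The next bound goes back to Thurston for $\SL(2,\C)$, and is proved in \cite{FG} for strongly irreducible representations. We need it for all irreducible ones, so we give a proof. It restricts obstructions to the boundary, as is done for instance in \cite{HM}.

\begin{lem}\label{lower}
Let $M$ be a compact orientable $3$-manifold bounded by $k\geq1$ tori. If $\rho$ is irreducible and the image of each peripheral subgroup is regular, then $X(M)$ has dimension at least $2k$ at $\rho$.
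\end{lem}

\begin{proof}
Take cohomology with coefficients in $\mathfrak{sl}_3$. The tangent space at $\rho$ of the scheme $\Hom(\pi_1(M),\SL(3,\C))$ has dimension $h^1(M)+8$. The obstructions to lifting deformations along small extensions lie in $H^2(\pi_1(M))\subset H^2(M)$ and are natural under restriction.

The variety $\Hom(\Z^2,\SL(3,\C))$ is irreducible of dimension $10$ \cite{Ri}. At the restriction of $\rho$ to a boundary torus $T$, the space of cocycles has dimension $8+h^0(T)=10$. So this restriction is a smooth point of the scheme, and all obstructions lie in the kernel of $H^2(M)\to H^2(\partial M)$. This map is onto because $H^3(M,\partial M)=H^0(M)^*=0$. As $\chi(M)=0$, its kernel has dimension $h^1(M)-2k$.

The local dimension is at least that of the tangent space minus that of an obstruction space \cite[\S11]{Ha}, hence at least $8+2k$. Conjugation accounts for $8$ dimensions.
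\end{proof}

\section{The Whitehead link complement and its fillings}\label{s:link}

\subsection{Presentations}

Let $W$ be the exterior of the Whitehead link. Its group is generated by two meridians $b$ and $m$, with the two-bridge relation saying that $b$ commutes with its longitude $\ell=mbm^{-1}b^{-1}m^{-1}bmb^{-1}$. Define $a$ by $m=(ab)^{-1}$, and put
\[
c=a^{-1}ba^2ba^{-1},\qquad d=cb,\qquad h=a^{-1}b .
\]
Then $\pi_1(W)=\langle a,b\mid bc=cb\rangle$, and we have $\ell=cb^{-2}$ and $d=ha^3h^2$ (compare \cite[\S2]{GW}). So a representation consists of a commuting pair $(b,c)$ and a solution $a$ of
\begin{equation}\label{rel}
aca=ba^2b .
\end{equation}
We use the same letter for a group element and its image.

Let $p,q$ be coprime with $q\ge1$, and let $W_{p/q}$ be the filling that kills $b^p\ell^q$. It is hyperbolic unless $p/q\in\{0,1,2,3,4\}$; see \cite{MaP}. The core $x$ of the filling torus satisfies
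\[
b=x^q,\qquad \ell=x^{-p},\qquad c=x^{2q-p},\qquad d=x^{n},\quad\text{where } n=3q-p .
\]
The group of $W_{p/q}$ is generated by $a$ and $x$, with the single relation \eqref{rel}. We set $N=|n|$, which is prime to $q$. For $p/q=-1$ we find the presentation $ab^3a=ba^2b$ of the figure eight knot group used in \cite{FGKRT}.

\subsection{Symmetries}

Since $c$ is a palindrome, a solution $(a,b,c)$ gives a \emph{dual} solution $(a^{-1},b^{-1},c^{-1})$. One may also multiply $a$ by $\omega$, or replace $(b,c)$ by $(\omega b,\omega^2c)$. For $W_{p/q}$, one may multiply $x$ by $\omega$ when $3\mid p$. Finally, the symmetry of the link that exchanges $b$ and $m$ exchanges the two cusps and sends $a$ to $b^{-1}ab$.

\section{The character varieties of the fillings}\label{s:main}

This section is devoted to the following two results.

\begin{theorem}\label{main}
Let $p/q\in\mathbb Q\setminus\{0,1,2,3,4\}$ and $N=|3q-p|$. Then $X(W_{p/q})$ is connected and has exactly
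\[
\Big\lceil \frac{(N-1)(N-2)}{6}\Big\rceil+\gcd(3,p)+\nu(p/q)
\]
irreducible components, all of dimension $2$, where
\[
\nu(3/2)=0,\qquad \nu(9/2)=\nu(5)=2,\qquad \nu(-3)=\nu(6)=3,
\]
and $\nu(p/q)=1$ for all other slopes.
\end{theorem}

\begin{theorem}\label{link}
The variety $X(W)$ has exactly two irreducible components. Both have dimension $4$.
\end{theorem}

Put $x_\pm=\tr x^{\pm1}$ and $\pi=(x_+,x_-):X(W_{p/q})\to\C^2$. The three terms of the formula count the components whose image under $\pi$ has dimension $0$, $1$ and $2$. We call them \emph{periodic}, \emph{special} and \emph{dominant}. Theorem \ref{main} follows from five properties:
\begin{itemize}
\item[(a)] The locus $d=1$ is the union of a finite set and of $\lceil (N-1)(N-2)/6\rceil$ disjoint irreducible surfaces.
\item[(b)] $X(W_{p/q})$ has dimension at least $2$ at every point.
\item[(c)] The locus $d\neq1$, $\det(d-1)=0$ has dimension $2$, and has $\gcd(3,p)$ components of that dimension.
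\item[(d)] The locus $\det(d-1)\ne0$ has dimension at most $2$, and has $\nu(p/q)$ components of dimension $2$.
\item[(e)] The union of the closures of all these surfaces is connected.
\end{itemize}

In \S\S\ref{ss:tools}--\ref{ss:special} we work with $W$. For a commuting pair $(b,c)$ in $\SL(3,\C)$, we study the \emph{fibre} $\Phi(b,c)\subset X(W)$, which consists of the characters of the irreducible pairs $(a,b)$ satisfying \eqref{rel}.

\subsection{Algebraic tools}\label{ss:tools}

Let $(a,b)$ be an irreducible representation of $\pi_1(W)$. Put $f=c-b^{-1}=(d-1)b^{-1}$, $b_\pm=\tr b^{\pm1}$, and
\begin{align*}
t&=\tr a,& \sigma&=\tr(ab^{-1}),& \kappa&=\tr(ac),\\
s&=\tr a^{-1},& \tau&=\tr(a^{-1}b),& \kappa'&=\tr(a^{-1}c^{-1}).
\end{align*}
Duality exchanges the two rows. The Cayley--Hamilton theorem gives $a^2=ta-s+a^{-1}$ and $ba^{-1}b=ah^2=\tau b-\sigma a+ab^{-1}a$. Hence \eqref{rel} becomes
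\begin{equation}\label{CH}
afa=t\,bab-\sigma a+\tau b-sb^2 .
\end{equation}

\begin{lem}\label{order3}
If $t=s=0$, then $d=h^3$ is scalar. Moreover $d=1$ if and only if $t=s=\sigma=\tau=0$.
\end{lem}

\begin{proof}
If $t=s=0$ then $a^3=1$, so $d=h^3$ commutes with the generators $b$ and $h$. If also $\sigma=\tau=0$ then $h^3=1$. Conversely, if $d=1$ then $a^3=h^{-3}$ is scalar. One of $a,h$ is regular, so this scalar is $1$. Neither $a$ nor $h$ is scalar, so both have eigenvalues $1,\omega,\omega^2$.
\end{proof}

\begin{lem}\label{nonreg}
\leavevmode
\begin{enumerate}
\item Suppose that $b$ is not regular. Then $d$ has the eigenvalue $1$, the character is determined by $t$, $s$ and the eigenvalues of $b$, and $\dim\Phi(b,c)\le1$.
\item If $d\ne1$, the images of both peripheral subgroups are regular.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $b=\lambda+v\varphi$, with $v$ a column and $\varphi$ a row. By irreducibility, $(a^{-1}v,v,av)$ is a basis. With $m_k=\varphi a^kv$ we have
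\[
c=(a^{-1}ba)(aba^{-1})=\lambda^2+\lambda a^{-1}v\varphi a+\lambda av\varphi a^{-1}+m_2\,a^{-1}v\varphi a^{-1}.
\]
Since $c$ commutes with $b$, it preserves $\C v$. This forces $m_{-1}=m_1=0$ and $cv=\lambda^2v$. Hence $m_0\ne0$ and $\lambda+m_0=\lambda^{-2}$, so $dv=v$. In our basis, $a$ and $b$ are now determined by $\lambda,t,s$. Moreover $m_2=-sm_0$ and $m_{-2}=-tm_0$. On $\ker\varphi$, with basis $(a^{-1}v,av)$, the matrix of $c-\lambda^2$ is therefore
\[
m_0\begin{pmatrix}\lambda+st\,m_0&-s\lambda^{-2}\\-t\lambda&\lambda\end{pmatrix}.
\]
So $(b,c)$ determines $st$, and $\dim \Phi(b,c)\le1$.

(2) If $\langle b,c\rangle$ is not regular, then $b$ is not regular and the last matrix is scalar. Thus $t=s=0$, and $d=1$ by Lemma \ref{order3} and (1). If the other peripheral image is not regular, exchanging the cusps shows that $ab$ is not regular and $t=s=0$. As $a^3=1$, the matrices $ab$ and $h$ generate the image, so $h$ is regular. The scalar $d=h^3$ is then $1$.
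\end{proof}

Until the end of \S\ref{ss:special}, $b$ is regular. Its centralizer $\cR=\C[b]$ contains $c$, and $\C^3$ is a free $\cR$-module of rank one. Put $Z=\kappa-tb^{-1}$.

\begin{lem}\label{rankone}
If $f$ has rank at least $2$, then $af-Z$ and $fa-Z$ have rank at most $1$, and
\begin{equation}\label{H}
(\tau-sb)(d-1)+\tr(a^{-1}\adj f)+t\kappa(b^{-1}-b_-)+t\tr(ad)\,b+\kappa\sigma=0 .
\end{equation}
\end{lem}

\begin{proof}
Let $H\in\cR$ be the left side of \eqref{H}, and let $P$ be $af$ or $fa$, so that $\tr P=\kappa-\sigma$. For any matrix $Y$ we have
\[
\adj(Y+tb^{-1})=\adj Y+t\big(\tr(bY)\,b-bYb\big)+t^2b .
\]
Take $Y=P-\kappa$, for which $\adj Y=P^2+\sigma P+\tr\adj P+\kappa\sigma$. By \eqref{CH}, $P^2+\sigma P-t\,bPb=(\tau-sb)(d-1)$. Using $b^2-b_+b=b^{-1}-b_-$, we obtain
\[
\adj(af-Z)=\adj(fa-Z)=H .
\]
A nonzero adjugate has rank $3$ or $1$, and we exclude both cases.

If $H$ is invertible, then $fa\in\cR$. Its image lies in that of $f$, so $fa\in f\cR$. Then either $a\in\cR$ or $a$ preserves the line $\ker f$. Both contradict irreducibility.

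If $H$ has rank $1$, its image is spanned by an eigenvector $e$ of $b$, and $afe=Ze=fae$. As $ae\notin\C e$, we get $fe=0$ and then $fae=0$. This contradicts the assumption on the rank of $f$.
\end{proof}

Let $\chi$ be the characteristic polynomial of $b$. For $\xi\in\cR$, let $\br\xi$ be its coefficient of $b^2$ in the basis $1,b,b^2$. Thus
\[
\br1=\br b=0,\qquad \br{b^2}=\br{b^{-1}}=1,\qquad \br{b^3}=b_+,\qquad\br{b^{-2}}=b_- .
\]
When $b$ is diagonal, we write $\xi_i$ for the entries of $\xi$ and $\chi'_i=\chi'(b_i)$. Then $\br\xi=\sum_i\xi_i/\chi'_i$.

The form $\br{\xi\xi'}$ is nondegenerate. So a matrix $v\varphi$ of rank at most one has a \emph{weight} $w\in\cR$, defined by $\varphi\xi v=\br{w\xi}$ for all $\xi\in\cR$. For $z\in\cR$, the pair $(z+v\varphi,b)$ is irreducible if and only if $v$ and $\varphi$ generate $\C^3$ and its dual over $\cR$, that is, if and only if $w$ is invertible. In that case $z$ and $w$ determine the pair up to conjugacy.

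Let $F=F_2X^2+F_1X+F_0$ be the polynomial defined by
\[
F(b)=b\,(d+d^{-1}-2).
\]

\begin{lem}\label{factor}
Suppose that $a=z+v\varphi$ and $a^{-1}=z'+v'\varphi'$, where $z,z'\in\cR$ satisfy $(d-1)z=\kappa b-t$ and $(d^{-1}-1)z'=\kappa'b^{-1}-s$. Then $zz'=1$ and $F=(\kappa X-t)(sX-\kappa')$.
\end{lem}

\begin{proof}
The element $1-zz'=zv'\varphi'+v\varphi a^{-1}$ of $\cR$ has rank at most $2$. Its image is a proper submodule, so it does not contain $v$. As $1-zz'$ maps $\ker\varphi'$ into $\C v$, it vanishes on $\ker\varphi'$. This plane is not a submodule, so $zz'=1$. Multiplying by $b(d-1)(1-d^{-1})$ gives the formula for $F$.
\end{proof}

\subsection{The fibres when $d-1$ is invertible}

Put
\[
g=(d-1)^{-1},\qquad G=\det g,\qquad D=\br{c-bc^{-1}} .
\]
To any $(\kappa,t)\in\C^2$ associate $z=(\kappa b-t)g$, and define a linear map
\[
B:\C^2\to\C^2,\qquad (\kappa,t)\mapsto(\br{bz},\br{cz}).
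\]

\begin{prop}\label{generic}
Let $b$ be regular and $d-1$ invertible.
\begin{enumerate}
\item The eigenlines of $B$ are given by $F_2t^2+F_1t\kappa+F_0\kappa^2=0$.
\item We have $\dim\Phi(b,c)\le1$, and $\Phi(b,c)$ is finite if $\ell\ne1$.
\item Assume that $b$ has distinct eigenvalues and that $\ell-1$ is invertible. If $D=0$, then $\Phi(b,c)$ is empty. If $D\ne0$, then $(\tr ac,\tr a)$ identifies $\Phi(b,c)$ with the set of eigenvectors $(\kappa,t)$ of $B$ such that
\[
-GD\,\mu^{-2}\det z=1,
\]
where $\mu$ is the eigenvalue. The solution is $a=z+v\varphi$, with weight $w=\mu^{-1}z(c-b^2)g$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We have $G^{-1}=\tr d-\tr d^{-1}$ and
\[
g=G\adj(d-1)=G\big(F(b)b^{-1}+3-\tr d\big).
\]
So $\br{dg}=\br g=GF_0$ and $\br{bg}=GF_2$. Since $cg=b^{-1}(1+g)$,
\[
\br{(c+b^2)g}=1+G\big(b_+F_2+2F_1+b_-F_0+6-2\tr d\big)=-GF_1 .
\]
The last step uses $b_+F_2+3F_1+b_-F_0=\tr(d+d^{-1}-2)$. Hence
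\[
\kappa\br{cz}-t\br{bz}=G(F_2t^2+F_1t\kappa+F_0\kappa^2).
\]
As $F(b)$ is invertible, there are at most two eigenlines. For an eigenvector, $\kappa b-t$ divides $F(b)$, so $z$ is invertible.

(2) For arbitrary $(\kappa,t)$ and $a=z+v\varphi$ with weight $w$, we claim that
\begin{equation}\label{key}
\begin{split}
ba^2b-aca={}&z^2(b^2-c)+\big(\br{bz}b-\br{cz}\big)w\\
&+(\tr a-t)\,bv\varphi b-(\tr ac-\kappa)\,v\varphi .
\end{split}
\end{equation}
By continuity we may take $b$ diagonal. Subtract $z^2(b^2-c)$ and the last two terms from the left side. What remains has entries $K_{ij}v_i\varphi_j$, where
\[
K_{ij}=b_ib_j(z_i+z_j+t-\tr z)-(c_iz_i+c_jz_j+\kappa-\tr cz).
\]
If $\{i,j,k\}=\{1,2,3\}$, then $K_{ij}=(t-z_k)/b_k-\kappa+c_kz_k=0$. Therefore $K_{ii}/\chi_i'=\sum_jK_{ij}/\chi'_j=b_i\br{bz}-\br{cz}$. As $v_i\varphi_i=w_i/\chi'_i$, this proves \eqref{key}.

Now let $a$ be an irreducible solution, with traces $\kappa,t$. By Lemma \ref{rankone} and its dual, Lemma \ref{factor} applies. So $a=z+v\varphi$, and $(\kappa,t)$ is an eigenvector of $B$ by (1). Equation \eqref{key} reduces to
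\[
\mu(d-1)w=z(c-b^2)=zb^2(\ell-1).
\]
If $\ell\neq1$, then $\mu\ne0$ and $w$ is determined. If $\ell=1$, then $w$ lies on the affine line $\br w=t-\tr z$, $\br{b^2w}=\kappa-\tr cz$. Since $\det a=1$ fixes the scale of $a$ up to a cube root of unity, (2) follows.

(3) Write $[\xi,\xi',\xi'']$ for the determinant whose columns are the entries of three diagonal matrices. With $V=\prod_{i<j}(b_i-b_j)$ we have $[\xi,b,1]=V\br\xi$. The Cauchy--Binet formula gives
\[
\det B=\sum_{i<j}\frac{g_ig_j(b_ic_j-b_jc_i)(b_j-b_i)}{\chi'_i\chi'_j}=\frac GV[b,c,d-1]=GD,
\]
because $[b,c,d]=[bc^{-1},1,b]$. Also $\tr B=\br{(b^2-c)g}$. For the weight found in (2), we get
\[
\det a=\det z\,(1+\br{wz^{-1}})=\det z\,(1-\mu^{-1}\tr B)=-GD\,\mu^{-2}\det z .
\]

It remains to see that every eigenvector gives a solution when $D\ne0$. The weight $w$ is invertible, so by \eqref{key} it suffices to check that $\tr a=t$ and $\tr ac=\kappa$. Put $\zeta_i=z_i/(\mu\chi'_i)$. Then
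\[
\kappa=\sum b_i\zeta_i,\qquad t=\sum c_i\zeta_i,\qquad \sum(d_i-1)\zeta_i=\mu^{-1}\br{\kappa b-t}=0,
\]
and $a_{jj}=g_j\sum_{i\ne j}(b_ib_j-c_i)\zeta_i$. Clearing denominators and using $\det b=\det c=1$, one finds
\begin{align*}
c_i-\sum_{j\ne i}g_j(b_ib_j-c_i)&=G(d_i-1)(b_--\tr c),\\
b_i-\sum_{j\ne i}c_jg_j(b_ib_j-c_i)&=G(d_i-1)(b_+-\tr c^{-1}).
\end{align*}
Multiplying by $\zeta_i$ and summing gives $t-\tr a=\kappa-\tr ac=0$.
\end{proof}

\subsection{The fibres when $d-1$ is singular}\label{ss:special}

\begin{prop}\label{bound}
If $b$ is regular and $f$ has rank $1$ or $2$, then $\dim\Phi(b,c)\le1$.
\end{prop}

\begin{proof}
Consider the linear forms $\alpha(\xi)=\tr(a\xi)$ and $\alpha'(\xi)=\tr(a^{-1}\xi)$ on $\cR$. By Lawton's theorem, they determine the character up to two choices.

\smallskip\noindent\emph{Rank $2$.} Let $e$ span $\ker f$, with $be=\lambda e$. The linear map
\[
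\alpha'\mapsto(\tau-sb)(d-1)+\alpha'(\adj f)
\]
is injective. Indeed, if the right side is zero, applying it to $e$ gives $\alpha'(\adj f)=0$. Then $\tau=s=0$ because $b$ is regular, and $1,b,\adj f$ is a basis of $\cR$. So \eqref{H} expresses $\alpha'$ as a homogeneous quadratic function of $\alpha$. Dually, $\alpha$ is such a function of $\alpha'$. Hence $\alpha$ is fixed by a homogeneous map of degree $4$, and each line through $0$ contains finitely many possible $\alpha$. It is now enough to confine $\alpha$ to two planes through $0$.

If $Ze\ne0$, the image of $af-Z$ is $\C e$ by Lemma \ref{rankone}, so $faf=fZ$. Then $\alpha$ vanishes on the elements
\[
f^2\xi-\tr(f\xi)\,c+\tr(f\xi b^{-1}),\qquad\xi\in\cR .
\]
Suppose they were all zero. Applying them to $e$ gives $\tr(f\xi(b^{-1}-\lambda^{-1}))=0$ for all $\xi$, so $f(b-\lambda)$ is nilpotent. As $f$ is a polynomial in $b$ and $fe=0$, it is nilpotent too. Then $\xi=1$ gives $f^2=0$, which is impossible in rank $2$.

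If $Ze=0$, then $\alpha(c-\lambda^{-1})=0$. This is a plane unless $c$ is scalar.

If $c$ is scalar, we argue directly. By \eqref{rel}, $a^4$ commutes with $b$, so it is scalar. The matrix $J=a^2b$ has scalar square $ca^4$, so it is a scalar plus a matrix of rank one. Thus $a$ and $J$ lie in finitely many conjugacy classes, $a$ has distinct eigenvalues, and $a^2$ is not scalar. With $a$ diagonal and the class of $J$ fixed, the character is determined by the three diagonal entries of $J$. The values of $\tr J$ and $\tr(a^{-2}J)=b_+$ confine these to a line.

\smallskip\noindent\emph{Rank $1$.} As $\det d=1$, the matrix $f$ is nilpotent, so $b$ is not diagonalizable. By Lemma \ref{order3} and duality we may assume $t\ne0$. We denote the entries of \eqref{CH} by $(ij)$ and the elementary matrices by $E_{ij}$.

If $b$ has a single eigenvalue, we may take $b=1+E_{12}+E_{23}$ and $f=\vartheta E_{13}$. Then $(31)$ and $(21)$ read
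\[
\vartheta a_{31}^2=(t-\sigma)a_{31},\qquad \vartheta a_{21}a_{31}=(t-\sigma)a_{21}+ta_{31}.
\]
So $a_{31}=0$. By irreducibility $a_{21}\ne0$, hence $0=t-\sigma=a_{21}+a_{32}$. But $(11)$ and $(33)$ give $ta_{21}=s-\tau=ta_{32}$, a contradiction.

Otherwise take $b=\diag(\lambda,\lambda,\lambda')+\lambda E_{12}$, with $\lambda'=\lambda^{-2}\ne\lambda$, and $f=\vartheta E_{12}$. Put $\varrho=t/\lambda-\sigma$ and $\varrho'=t\lambda^2-\sigma\ne\varrho$. We have
\begin{gather*}
\vartheta a_{21}^2=\varrho'a_{21},\qquad \vartheta a_{31}a_{21}=\varrho a_{31},\qquad \vartheta a_{21}a_{23}=\varrho a_{23},\\
\vartheta a_{31}a_{22}=\varrho a_{32}+ta_{31}/\lambda,\qquad \vartheta a_{11}a_{23}=\varrho a_{13}+ta_{23}/\lambda .
\end{gather*}
If $a_{21}=0$, irreducibility gives $a_{31}a_{23}\ne0$, so $\varrho=0$ and $a_{11}=a_{22}=t/(\lambda\vartheta)$. If $a_{21}\ne0$, then $\vartheta a_{21}=\varrho'$ and $a_{31}=a_{23}=0$. Irreducibility gives $a_{32}\ne0$, so again $\varrho=0$. In each case $t$ determines $\alpha$ on the basis $1,b^{-1},f$.

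We show that $t$ also determines $\alpha'$ on the basis $1,b,E_{33}$. The equations $(11)$, $(33)$ and $(12)$ are
\begin{align*}
\vartheta a_{11}a_{21}&=\varrho'a_{11}+t\lambda^2a_{21}+\lambda(\tau-s\lambda),\\
\vartheta a_{31}a_{23}&=(t\lambda'^2-\sigma)a_{33}+\lambda'(\tau-s\lambda'),\\
\vartheta a_{11}a_{22}&=\varrho'a_{12}+t\lambda^2(a_{11}+a_{22}+a_{21})+\tau\lambda-2s\lambda^2 .
\end{align*}
If $a_{21}\ne0$, the first two give $\tau$ and $s$, and the third gives $\alpha'(E_{33})=a_{11}a_{22}-a_{12}a_{21}$. If $a_{21}=0$, then $\alpha'(E_{33})$ is known. The first equation gives $\tau-s\lambda=\lambda a_{23}a_{31}+(\lambda'-\lambda)\alpha'(E_{33})$, hence $a_{23}a_{31}$. The second then gives $\tau-s\lambda'$.
\end{proof}

Together with Lemma \ref{nonreg} and Proposition \ref{generic}, this proves that
\begin{equation}\label{le1}
\dim\Phi(b,c)\le1\quad\text{for every commuting pair with } d\ne1 .
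\end{equation}

We now describe a family of one-dimensional fibres. For $b=\diag(\beta,\beta^{-1},1)$ and $c=\diag(\gamma,\gamma^{-1},1)$ with $\beta^2\neq1$, put
\[
a(y)=\begin{pmatrix} y&y-1&1\\ \gamma(y-1)&\gamma y&\gamma\\ Q&Q&\frac{\beta\gamma-1}{\beta-1}-(1+\gamma)y\end{pmatrix},
\]
where $(1-\beta^2)Q=(\beta^2-\gamma)y^2+(\beta^2\gamma-1)(y-1)^2$. Multiplying out shows that $a(y)$ satisfies \eqref{rel} and that
\begin{equation}\label{dety}
\det a(y)=\frac{\gamma}{\beta+1}\big((1-\gamma)(\beta-1)y+\beta\gamma+1\big).
\end{equation}

\begin{prop}\label{special}
Let $b$ be diagonal with distinct eigenvalues, and suppose $d_3=1$ and $d\ne1$. All but finitely many points of $\Phi(b,c)$ satisfy $a_{12}\neq0$ and $(a^{-1})_{12}\ne0$. If such a point exists, then $b_3^3=1$. If moreover $b_3=1$ and $c\ne1$, each such point is the character of a scalar multiple of some $a(y)$.
\end{prop}

\begin{proof}
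Here $(ij)$ denotes the entry $\sum_ka_{ik}a_{kj}(b_ib_j-c_k)=0$ of \eqref{rel}. The column $u=(a_{13},a_{23})^T$ and the row $\psi=(a_{31},a_{32})$ are nonzero. By Lemma \ref{rankone}, the upper left $2\times2$ block of $a$ is $\diag(z_1,z_2)+\theta u\psi$ for some scalar $\theta$, where $z_i=Z_i/f_i$. By irreducibility, $p_i=a_{i3}a_{3i}\ne0$ for $i=1,2$. So $a_{12}=0$ if and only if $\theta=0$.

Suppose $\theta=0$. As $c_3=b_1b_2$, the equations $(i3)$ and $(ii)$ read, for $\{i,j\}=\{1,2\}$,
\begin{align*}
a_{ii}(b_ib_3-c_i)+a_{33}b_i(b_3-b_j)&=0,\\ a_{ii}^2(b_i^2-c_i)+p_ib_i(b_i-b_j)&=0 .
\end{align*}
So $a_{11}$ and $a_{22}$ are nonzero and determine the character. The equations $(i3)$ fix their ratio, unless $c_i=b_ib_3$ for $i=1,2$. In that case $a_{33}=0$, and $(33)$ becomes $p_1(b_3-b_1)+p_2(b_3-b_2)=0$, which fixes the ratio up to sign. Thus finitely many points have $a_{12}=0$. Dually, finitely many have $(a^{-1})_{12}=0$.

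At any other point, $a=z+v\varphi$ with $z$ diagonal, and $Z_3=0$ because $af-Z$ has rank at most one. The dual statements hold too. Lemma \ref{factor} gives $F=\kappa s(X-b_3)^2$, and $\kappa s\ne0$ since $d\neq1$. As $d_1d_2=1$, we get $(b_1-b_3)^2/b_1=(b_2-b_3)^2/b_2$, which means $b_3^3=1$.

Suppose $b_3=1$ and $\gamma\ne1$. Then $\kappa=t$, $z_1=t(\beta-1)/(\beta\gamma-1)$ and $z_2=\gamma z_1$, while $(33)$ gives $p_2=\gamma p_1$. Rescale $a$ so that $z_1=1$, and conjugate so that $u=(1,\gamma)^T$. Then $a$ has the form $a(y)$, and $(11)$ gives the value of $Q$.
\end{proof}

\subsection{Periodic and special components}

We return to $W_{p/q}$. By our assumption on the slope, $p$, $2q-p$ and $n$ are nonzero.

\subsubsection*{Property (a)}
The condition $d=1$ means $x^N=1$. If $x$ is not regular, neither is $b$, and Lemmas \ref{order3} and \ref{nonreg} leave finitely many characters. The regular classes correspond to the three-element subsets of $\Z/N$ with sum zero. Their number is
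\[
\frac{N^2-3N+2\gcd(3,N)}6=\Big\lceil \frac{(N-1)(N-2)}{6}\Big\rceil .
\]

Fix such an $x$, in diagonal form. Then $b$ has distinct eigenvalues. The characters of pairs $(a,b)$ have coordinates $a_{ii}$, $p_{ij}=a_{ij}a_{ji}$, $q_+=a_{12}a_{23}a_{31}$ and $q_-=a_{13}a_{32}a_{21}$, subject to $q_+q_-=p_{12}p_{23}p_{31}$ and $\det a=1$. By Lemma \ref{order3} we must impose $t=\sigma=s=\tau=0$. These conditions give $a^3=h^3=1$, so they imply the relation. For $(i,j,k)$ in cyclic order, they say that
\[
a_{kk}=\theta(b_i^{-1}-b_j^{-1}),\qquad p_{ij}=a_{ii}a_{jj}-\theta'(b_i-b_j)
\]
for some $(\theta,\theta')\in\C^2$. The determinant gives $q_++q_-=1-a_{11}a_{22}a_{33}+\sum a_{kk}p_{ij}$.

We obtain a double cover of $\C^2$. Its discriminant $(q_+-q_-)^2$ has degree $3$ in $\theta'$, so the cover is irreducible. For $\theta=0$ and a suitable $\theta'$ we have $q_+=q_-=1/2$, which gives an irreducible representation. So the irreducible characters form a dense open subset of this surface.

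\subsubsection*{Property (b)}
If $d\ne1$, apply Lemmas \ref{nonreg} and \ref{lower}. If $b$ is not regular, then $m$ is regular and Lemma \ref{lower} applies again. All other points lie on the periodic surfaces.

\subsubsection*{Property (c)}
On this locus $x$ has an eigenvalue $x_3$ with $x_3^N=1$, so the image under $\pi$ lies in a curve. Only finitely many of these classes of $x$ have $c=1$ or give $b$ a repeated eigenvalue. By \eqref{le1} they contribute a set of dimension at most $1$. By Proposition \ref{special}, the same holds for the classes with $x_3^{3q}\neq1$.

So we may assume $x_3^{\gcd(3,p)}=1$, since $\gcd(N,3q)=\gcd(3,p)$. Multiplying $x$ by $x_3^{-1}$, we reduce to $x=\diag(\xi,\xi^{-1},1)$. Up to a set of dimension at most $1$, Proposition \ref{special} leaves the representations
\[
a=\theta\,a(y),\qquad \beta=\xi^q,\quad\gamma=\xi^{2q-p},\quad \theta^3\det a(y)=1 .
\]
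They are generically irreducible. By \eqref{dety}, $y$ is a rational function of $(\xi,\theta)$. A generic character determines $(\xi,\theta)$ up to finitely many choices, through $\tr x$ and $\tr a$. So the closure of this family is an irreducible surface $S$. If $3\mid p$, multiplying $x$ by $\omega$ and $\omega^2$ gives two more surfaces. The three have different images under $\pi$.

\subsection{Dominant components}

We prove (d). If $d-1$ is invertible, then $b$ is regular by Lemma \ref{nonreg}, so Proposition \ref{generic} applies. Only finitely many classes of $x$ have $\ell=1$. Hence the part of this locus lying over any proper closed subset of $\C^2$ has dimension at most $1$, and we may work with generic $x$. The quantities $D$, $G$ and $F_i$ belong to the field $K=\C(x_+,x_-)$.

\subsubsection*{Step A: existence}
Put $k=2-p/q$ and
\begin{equation}\label{path}
x=\diag(\xi e^{-\eps/q},\xi^{-1}e^{-\eps/q},e^{2\eps/q}).
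\end{equation}
Write $[j]=\xi^{qj}-\xi^{-qj}$. Expanding the determinant $VD=[c-bc^{-1},b,1]$ gives
\begin{equation}\label{D}
-\tfrac12VD=[k]\sinh((2-k)\eps)+[k-1]\sinh((k+1)\eps)-[1]\sinh((2k-1)\eps) .
\end{equation}
If $p/q=3/2$, then $c=bc^{-1}$ and $D=0$, so $\nu(3/2)=0$. For the other slopes, $|k|$, $|k-1|$ and $1$ are distinct and nonzero. So for generic $\xi$, the function $D$ has a simple zero at $\eps=0$. In particular $D\ne0$ in $K$.

From now on $p/q\neq3/2$. Step B will show that $F_2\ne0$ in $K$. Let $U\subset\C^2$ be the open set where $V^2$, $D$, $F_2$, $\det(d-1)$ and $\det(\ell-1)$ are nonzero. By Proposition \ref{generic}, the functions $r=t/\kappa$ and $\kappa$ map $\pi^{-1}(U)$ bijectively onto the finite cover of $U$ defined by
\begin{equation}\label{cover}
F(r)=0,\qquad \kappa^3\,\Theta(r)=1,
\end{equation}
where
\[
\Theta(r)=G^2D\,\mu^{-2}\chi(r),\qquad \mu=\br{b(b-r)g}.
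\]
So each distinct irreducible factor of $F$ over $K$, with root $r$, gives three components if $\Theta(r)$ is a cube in $K(r)$, and one component otherwise.

\subsubsection*{Step B: the quadratic equation}
For three slopes, the relation $x^3=x_+x^2-x_-x+1$ gives
\begin{align*}
p/q&=5:& F&=(X-1)\big((x_++1)X-x_--1\big),\\
p/q&=6:& F&=(x_+X-x_-)^2,\\
p/q&=9/2:& (x_+x_--1)F&=(x_-X-x_+)\big((x_+^2-x_-)X-x_-^2+x_+\big).
\end{align*}

\begin{lem}\label{square}
For all other slopes, the discriminant $\Delta=F_1^2-4F_0F_2$ is not a square in $K$.
\end{lem}

\begin{proof}
For these slopes, $(q,N)$ is none of $(1,1)$, $(1,2)$, $(1,3)$, $(2,3)$. Take $x$ diagonal, write $\{y\}=y+y^{-1}-2$, and put
\[
u_i=F(b_i)(b_j-b_k)^2=\{x_i^N\}\,\{(x_j/x_k)^q\}.
\]
Lagrange interpolation gives $V^2\Delta=\Lambda$, where $\Lambda=\sum u_i^2-2\sum_{i<j}u_iu_j$. We show that $\Lambda$ is not the square of a Laurent polynomial in $x_1,x_2$.

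Suppose first that $N<q$ or $N>3q$. Fix reals $\theta_1>\theta_2>0$ and follow the ray $x_1=e^{R\theta_1}$, $x_2=e^{R\theta_2}$, $R>0$, on which all $u_i$ are positive. As $R\to0$,
\[
(\sqrt{u_1}:\sqrt{u_2}:\sqrt{u_3})\to(\theta_1^2+2\theta_1\theta_2:\theta_2^2+2\theta_1\theta_2:\theta_1^2-\theta_2^2),
\]
so $u_1$ is the largest. As $R\to\infty$,
\[
u_2/u_1\sim e^{R(q-N)(\theta_1-\theta_2)},\qquad u_3/u_1\sim e^{R(N-3q)\theta_2},
\]
so one of $u_2,u_3$ dominates the other two, and $\Lambda>0$. At some intermediate point the two largest are equal, say $u_i=u_j\ge u_k$. There $\Lambda=u_k(u_k-4u_i)<0$. A real Laurent polynomial which is a square over $\C$ is $\pm$ a real square, so it cannot change sign.

Suppose now that $q<N<3q$. If $N-q\ge2$, choose $\eta$ with $\eta^{N-q}=1\ne\eta^q$, and put $x=\diag(y\eps^{-2},\eps^{-2},\eps^4/y)$. Near $(\eps,y)=(0,\eta)$,
\[
u_1/u_2=y^{N-q}(1+O(\eps)),\qquad u_3/u_2=\eps^{2(3q-N)}\cdot\text{unit}.
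\]
These have holomorphic square roots $A$ and $T$ with $A(0,\eta)=1$, and
\[
\Lambda/u_2^2=(A-1-T)(A-1+T)(A+1-T)(A+1+T).
\]
The first factor vanishes simply along a curve $y=y(\eps)$. For small $\eps\ne0$ the other factors do not vanish on this curve, so $\Lambda$ has a simple zero.

If $3q-N\notin\{1,3\}$, then $3q-N$ does not divide $N$. Choose $\eta$ with $\eta^{3q-N}=1\ne\eta^N$, and put $x=\diag(\eps^{-2},y,\eps^2/y)$. The same argument applies to
\[
u_1/u_3=y^{3q-N}(1+O(\eps)),\qquad u_2/u_3=\eps^{2(N-q)}\cdot\text{unit}.
\]
The only pairs left are $(1,2)$ and $(2,3)$, which were excluded.
\end{proof}

\subsubsection*{Step C: the cube root}

\begin{lem}\label{cube}
If $p/q\notin\{-3,6\}$, then $\Theta(r)$ is not a cube in $K(r)$, for either root $r$ of $F$.
\end{lem}

\begin{proof}
The roots $r,\bar r$ are distinct, so the corresponding eigenvalues of $B$ have product $GD$. Since $F_2^3\chi(r)\chi(\bar r)=\det F(b)=G^{-2}$, we get $\Theta(r)\Theta(\bar r)=F_2^{-3}$. It is therefore enough to embed $K$ in $\C(y)((\eps))$ in such a way that $F$ splits and $\ord\Theta(r)$ is prime to $3$ for one root. We use three embeddings.

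If $q\ge2$, let $\eta$ be a primitive $q$-th root of unity, and put
\[
x=\diag(ye^{\eps},\eta ye^{-\eps},\eta^{-1}y^{-2}),\qquad \delta=0.
\]
If $q=1$ and $N\nmid6$, let $\eta$ be a primitive $N$-th root of unity, and put
\[
x=\diag(\eta e^{\eps},\eta e^{y\eps},\eta^{-2}e^{-(1+y)\eps}),\qquad\delta=1.
\]
In both cases $b_1-b_2$ has order $1$ and $b_1-b_3$ is a unit. The $d_i-1$ and $d_1-d_2$ have order $\delta$. The $F(b_i)$ and $F(b_1)-F(b_2)$ have order $2\delta$.

We also have $\ord D=\delta-1$. In the first case, the residue of $D$ is a nonzero multiple of the value of $(c_1-c_2)(1+b_1c_3)$ at $\eps=0$. There $c_1\neq c_2$, and $b_1c_3$ is a constant times $y^{2p-3q}$, with $2p\ne3q$. In the second case, $D=\br{(d-1)(b^{-1}+b^2d^{-1})}$ tends to a nonzero multiple of $1+\eta^3\ne0$.

By Lagrange interpolation, $\eps^{1-2\delta}F$ reduces modulo $\eps$ to a nonzero multiple of $(X-b_1)(X-b_3)$. So $F$ splits. Let $r$ be the root congruent to $b_3$. From $\ord F(b_3)=2\delta$ we get $\ord(b_3-r)=1$, so $\ord\chi(r)=1$. As $g_1-g_2$ has order $-\delta$, the sum $\mu=\sum b_i(b_i-r)g_i/\chi'_i$ has order $-\delta-1$. Thus
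\[
\ord\Theta(r)=-6\delta+(\delta-1)+2(\delta+1)+1=2-3\delta .
\]

The remaining slopes are $5$ and $9$, where $d=x^{-N}$ with $N=2$ or $6$. Put $x=\diag(\eps^{-1},y,\eps/y)$. Then $\ord G=N$ and $D\sim(y^N-1)\eps^{-N}$, while $\eps^{N-1}F$ reduces to $(X-y)(X-y^{N-2})$. For the root $r\equiv y^{N-2}$ we find $\ord\chi(r)=-1$ and $\mu\equiv-1$. So $\ord\Theta(r)=N-1\in\{1,5\}$.
\end{proof}

Steps B and C give the stated value of $\nu$, except at two slopes.

\subsubsection*{Step D: the slopes $6$ and $-3$}
For $p/q=6$, the only eigenline of $B$ is spanned by $(x_+,x_-)$. So $\mu^2=\det B=GD$. This vector gives $z=-b^2$, hence $\det a=1$. Thus $\Theta(r)=x_+^{-3}$ is a cube and $\nu(6)=3$.

For $p/q=-3$ the polynomial $F$ is irreducible, so $\nu(-3)$ is $1$ or $3$. Consider the triangle group $\langle u,v\mid u^3,v^3,(uv)^4\rangle$, and denote inverses by bars. Put
\[
b=\bar uv,\qquad b'=v\bar u,\qquad a=b'b^{-2}.
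\]
The relation $ab^5a=ba^2b$ becomes $b'b^3b'=bb'b^{-2}b'b$, which reduces to
\[
vuv\bar uv\bar u\bar v\bar u=(\bar u\bar v)^2\,u\bar v\,(uv)^2 .
\]
This holds because $(\bar u\bar v)^2=(vu)^2$ and $(uv)^2=(\bar v\bar u)^2$. So $\pi_1(W_{-3})$ maps to the triangle group. The image $\langle b,b'\rangle$ is normal, since $b'=ub\bar u$ and $b'(ub'\bar u)b=v^3=1$. In the quotient we have $u=v$ and $u^3=u^8=1$, so the map is onto.

By Lawton's theorem we can take $\tr u^{\pm1}=\tr v^{\pm1}=0$ and $\tr(uv)^{\pm1}=1$, with arbitrary $\tr b^{\pm1}$. This defines a representation of the triangle group. It is irreducible when no eigenvalue of $b$ is a cube root of unity. We obtain a dominant component on which $\tr(ab^2)=\tr b$. It is not invariant under $a\mapsto\omega a$, so $\nu(-3)=3$. This proves (d).

\subsection{Connectedness}

By (a)--(d), the components of $X(W_{p/q})$ are the periodic, special and dominant surfaces. We now prove (e).

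\emph{Each periodic component meets a non-periodic one.} Its point with $q_+=q_-=1/2$ is represented by a symmetric $a$ and a diagonal $x$. (Symmetric pairs are studied in general in \cite{Ch}.) The unimodular pairs of this shape form a smooth variety of dimension $7$. On it, the relation $a^{-1}ba^2ba^{-1}=x^{2q-p}$ equates two maps into the smooth $5$-dimensional variety of symmetric unimodular matrices. So the solution set has dimension at least $2$ at our point. Near this point its map to $X(W_{p/q})$ has finite fibres, because the character determines the $a_{ii}$ and $a_{ij}^2$. Hence the point lies on a component where generically $q_+=q_-$. Such a component is not periodic.

\emph{Each dominant component meets $S$.} Such a component maps onto $U$. So we can lift to it the path \eqref{path}, for generic $\xi$ and small $\eps>0$. We take $(\kappa,t)=(1,r)$ in Proposition \ref{generic}, and normalize the determinant at the end.

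At $\eps=0$, the polynomial $F$ is a nonzero multiple of $(X-1)^2$. So $F'(b_3)=O(\eps)$, while $F(b_3)$ has order exactly $2$. Hence $(b_3-r)/\eps$ has a finite nonzero limit, and $z$ has an invertible limit. So does $(c-b^2)g$, whose third entry tends to $-p/n$. In particular $\tr B$ converges. By \eqref{D}, $\det B=GD$ has a finite nonzero limit, and therefore so does $\mu$. It follows that $w$ has an invertible limit and that $\det a$ has a nonzero limit.

The characters thus converge to that of an irreducible pair $(z+v\varphi,b)$ with $z$ invertible. For this pair $a_{12}$ and $(a^{-1})_{12}$ are nonzero, so it lies on $S$ by Proposition \ref{special}.

If $3\mid p$, the symmetry $x\mapsto\omega x$ permutes the special components transitively and preserves the set of dominant ones. So in all cases each dominant component meets each special one, which proves (e) for $p/q\ne3/2$. For $p/q=3/2$ we have $N=3$ and a single periodic component. It meets one special component, hence all three by symmetry. This completes the proof of Theorem \ref{main}. \qed

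\subsection{The Whitehead link}

We prove Theorem \ref{link}. By Lemma \ref{order3}, the locus $d=1$ in $X(W)$ consists of the irreducible characters with $\tr a^{\pm1}=\tr h^{\pm1}=0$. Guilloux and Will \cite[Theorem 1]{GW} proved that these equations define an irreducible component of dimension $4$.

Let $Y$ be another component. By Lemmas \ref{lower} and \ref{nonreg}, $\dim Y\ge4$ and $b$ is generically regular on $Y$. The classes of pairs $(b,c)$ with $b$ regular depend on four parameters, and those where $b$ is not diagonalizable depend on three. By Propositions \ref{generic} and \ref{special}, a fibre with $b$ regular and $d\ne1$ can be infinite only in the following cases:
\begin{itemize}
\item $\ell=1$;
\item $b$ has a repeated eigenvalue and $\det(d-1)=0$;
\item $b$ is diagonalizable and $b_3^3=d_3=1$ for some ordering of the eigenvalues.
\end{itemize}
Each case leaves at most two parameters. By \eqref{le1}, these fibres fill a set of dimension at most $3$. So $\dim Y=4$, and $Y$ dominates the space of diagonal pairs $(b,c)$ modulo permutations.

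Consider the open subset of that space where $V$, $D$, $F_2$, $\Delta$, $\det(d-1)$ and $\det(\ell-1)$ are nonzero. It is smooth and irreducible. Over it, $X(W)$ is described by \eqref{cover}, which is an unramified cover of degree $6$. Its restriction to $c=b^3$ is connected, since $\nu(-1)=1$. So the cover is irreducible, and there is exactly one such $Y$. \qed

\section{Examples and known components}\label{s:ex}

For the figure eight knot there is one component of each kind. The special one satisfies $\tr b=\tr b^{-1}$ with $\tr b$ non-constant, so it is the geometric component $R_1$ of \cite{FGKRT}. The periodic and dominant ones are $R_2$ and $R_3$, in some order. For every slope, the periodic components are slices of the component of Guilloux and Will, as they observed for this knot.

The hyperbolic twist knot complements are $W_{-1/q}$ for $q\ge1$ and $W_{1/q}$ for $q\ge2$. They have $2+q(3q-1)/2$ and $2+(q-1)(3q-2)/2$ components respectively:
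\[
\begin{array}{c|cccccc}
\text{knot}&4_1&5_2&6_1&7_2&8_1&9_2\\ \hline
p/q&-1&1/2&-1/2&1/3&-1/3&1/4\\
\text{components}&3&4&7&9&14&17
\end{array}
\]
The integral slopes give the once-punctured torus bundles of tunnel number one, whose $\SL(2,\C)$-character varieties are computed in \cite{BP}. Among them is the sister $W_5$ of the figure eight knot complement. It also has three components, of which one is special and two are dominant.

Finally, suppose that $3\nmid p$. Then $H^2(W_{p/q};\Z/3)=0$, so every representation into $\PGL(3,\C)$ lifts to $\SL(3,\C)$, uniquely up to $a\mapsto\omega^ja$. This symmetry preserves each component found above. So for these slopes, and in particular for all hyperbolic twist knots, Theorem \ref{main} also holds for $\PGL(3,\C)$.

\end{document}
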